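# Hertling's Variance Inequality for Surface Singularities, up to a Term Linear in the Multiplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hertling conjectured that the variance of the spectrum of an isolated hypersurface singularity is at most one twelfth of its width. This is true in two variables, false in four or more, and open in three. We prove it for every singularity in three variables up to an error $19(d+4)/\mu=O(\mu^{-2/3})$, where $d$ is the multiplicity and $\mu$ is the Milnor number. The error is of lower order than every term of the conjectured bound, but we do not remove it. The proof rests on a variation formula along a minimal model program and an estimate on the polar curve.

**Contents.** 1. Introduction. 2. The genus-one formula and the polar estimate. 3. The level term on a minimal model. 4. Proof of the Main Theorem. Appendix A. A local invariant.

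## 1. Introduction

### 1.1 Overview

An isolated singularity $f:(\mathbb C^n,0)\to(\mathbb C,0)$ has spectral numbers $0<\alpha_1\le\dots\le\alpha_\mu<n$, symmetric about $n/2$. Their *variance defect* is
$$\delta(f)=\frac{\mu(\alpha_\mu-\alpha_1)}{12}-\sum_i\Big(\alpha_i-\frac n2\Big)^2 .$$
Using the genus-one $G$-function of a Frobenius manifold, Hertling [He] proved that $\delta(f)=0$ for weighted homogeneous $f$. He conjectured that $\delta(f)\ge0$ in general.

M. Saito [Sa] proved the conjecture for irreducible plane curves, and Brélivet [Br] for all plane curves. Brélivet–Hertling [BH] treated the cusps $T_{pqr}$. Eriksson–Freixas i Montplet [EF] found the variance in the local degeneration exponent of the BCOV invariant.

Becerra–Katzarkov–Lupercio [BKL1] recently gave a counterexample in four variables, with $\delta=-1/728$. In [BKL2] they express the variance on a resolution, prove the inequality for a class of Yomdin surfaces, and ask whether it holds for all surface singularities. That paper also reports independent counterexamples by Ma, and a verification for trimodal singularities by Shi–Wang–Zuo. We know of no earlier estimate with Hertling's main term that covers all surface singularities.

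**Main Theorem.** *Let $f:(\mathbb C^3,0)\to(\mathbb C,0)$ be an isolated singularity of multiplicity $d\geq 2$. Then*
$$\delta(f)\ \ge\ -19\,(d+4).$$

The theorem falls short of the conjecture, which asks for $0$ on the right. We have not optimized the constant.

**Remark.** No bound in terms of $d$ exists in five or more variables. If $F$ is the septic of [BKL1], the Thom–Sebastiani formula gives $\delta(F+w^m)=-(m-1)/728$. Applied to $g(x,y)+w^m$ with $m\to\infty$, our theorem recovers Brélivet's.

Our strategy has a parallel in the work of Tang–Yan [TY] on the genus-one Calabi–Yau/Landau–Ginzburg correspondence. They add to the Landau–Ginzburg torsion a multiple of the logarithm of the vacuum norm, so that the two scaling anomalies cancel. They then combine an exact variation formula with a rough bound at the discriminant.

Their vacuum correction has a numerical analogue here, in which no analytic torsion appears. It replaces the volume form $dx$ by $dx/f^{\alpha_1}$. For weighted homogeneous $f$ it cancels the $c_1c_2$ term of Riemann–Roch, and in general the remainder is $\delta(f)$. The proof then has two parts.

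- We bound the terms that vary with the ratio $\operatorname{ord}\mathfrak m/\operatorname{ord}f$. They are governed by the discriminant of $f$ on a family of parallel planes, and are $O(d)$.
- We control the remaining terms by an exact variation formula along a minimal model program with scaling. The difficulty is that quotient singularities of the minimal model contribute negatively, by amounts not bounded in terms of $d$.

The use of the minimal model program to study the ratio of log discrepancy to multiplicity goes back to Nicaise–Xu [NX].

**Corollary 1.1.** *For every isolated singularity in three variables,*
$$\operatorname{Var}(f)\le\frac{\alpha_\mu-\alpha_1}{12}+114\,\mu^{-2/3}\le\frac14-\frac{\alpha_1}{6}\Big(1-1368\,\mu^{-1/3}\Big).$$

*Proof.* We have $\mu\ge(d-1)^3$. Hence $d+4\le6\mu^{1/3}$ and $\alpha_1\ge1/d\ge\frac12\mu^{-1/3}$. Also $\alpha_\mu=3-\alpha_1$. ∎

### 1.2 The settings

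If $\alpha_1\ge1$, then $f$ is simple, simple elliptic or a cusp, and $\delta(f)\ge0$ by [He, BH]. So we assume that $c:=\alpha_1<1$. Then $c$ is the log canonical threshold of $f$, and $cd\ge1$.

Take $f$ to be a polynomial. Let $X$ be an affine neighbourhood of $0$ containing no other critical point, and let $X_1$ be the blow-up of $0$. A *model* is a normal variety, projective and birational over $X$, that is isomorphic to $X$ away from $0$.

On a model, $E=\sum_{i\ge1}E_i$ is the reduced exceptional divisor. We write $D=E_0$ for the strict transform of $\{f=0\}$, and $H$ for that of a general plane $\{z=0\}$. For $i\geq1$ let $\nu_i$ be the log discrepancy of $E_i$ over $X$, and put
$$N_i=\operatorname{ord}_{E_i}f,\qquad h_i=\operatorname{ord}_{E_i}\mathfrak m,\qquad u_i=h_i/N_i\le 1/d,\qquad a_i=\nu_i-cN_i\ge0 .$$
Set $N_0=1$ and $h_0=u_0=0$, and define
$$A=\sum a_iE_i,\qquad \mathcal H=\sum h_iE_i,\qquad \ell_{ij}=\frac{\gcd(N_i,N_j)^2}{N_iN_j}.$$
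A pair $\{i,j\}$, or a curve in $E_i\cap E_j$, is *level* if $u_i=u_j$.

Let $W$ be a model that is a log resolution of $f$ and $\mathfrak m$. Let $\chi_i$ $(i\ge1)$ and $\chi_{ij}$ $(0\le i<j)$ be the Euler characteristics of the open strata $E_i^\circ$ and $E_{ij}^\circ$ of $E+D$. The *level term* is
$$\Lambda=\sum a_i\chi_i-\sum_{\text{level}}\ell_{ij}\chi_{ij}.$$
The Main Theorem follows from three statements.

**Proposition 1.2.** $\displaystyle 6\delta(f)=c+\Lambda-\sum\frac{\chi_i}{N_i}-\sum_{\text{non-level}}\ell_{ij}\chi_{ij}.$

**Proposition 1.3.** $\displaystyle \sum\frac{\chi_i}{N_i}\le d\quad$ *and* $\displaystyle\quad\sum_{\text{non-level}}\ell_{ij}\chi_{ij}\le d+1.$

**Proposition 1.4.** $\Lambda\ge-\frac{441}{4}(d+4).$

### 1.3 Conventions

Numerical equivalence $\equiv$, nefness and extremal rays are relative to $X$. Thus $D\equiv-\sum_{i\ge1}N_iE_i$ and $H\equiv-\mathcal H$. Every triple intersection is computed after replacing one factor by an equivalent exceptional divisor. A *double curve* is a component of $E_i\cap E_j$ with $i,j\ge1$ distinct. Integrals $\int\cdot\,d\chi$ are taken against the Euler characteristic.

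We use the threefold log minimal model program (MMP), adjunction with the different $\operatorname{Diff}$, and the negativity lemma [K+, KM]. We also use the following two theorems.

- **Length of rays** [Fu]. For a log canonical threefold pair $(Y,\Theta)$, every $(K+\Theta)$-negative extremal ray contains a curve of $(K+\Theta)$-degree at least $-6$.
- **Connectedness** [K+, Theorem 17.4]. Let $\phi$ be a proper morphism with connected fibres. If $\Theta\ge0$ and $-(K+\Theta)$ is $\phi$-ample, then the non-klt locus meets each fibre in a connected set.

### 1.4 Organization of the paper

Section 2 proves Propositions 1.2 and 1.3. Section 3 computes $\Lambda$ on a minimal model, using a lemma from Appendix A. Section 4 proves Proposition 1.4 and the Main Theorem.

## 2. The genus-one formula and the polar estimate

### 2.1 Riemann–Roch

Proposition 1.2 is a logarithmic Libgober–Wood formula; compare [LW] and [BKL2, §4]. We derive it in the form we need.

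*Proof of Proposition 1.2.* **Step 1.** Put $p=\sum_{\alpha_i<1}(1-\alpha_i)$ and $B_2(x)=x^2-x+\frac16$. The symmetry of the spectrum gives
$$\sum(\alpha_i-\tfrac32)^2=\sum B_2(\{\alpha_i\})+\frac{\mu}{12}+4p .$$
A'Campo's formula [AC] gives $1+\mu=\sum N_i\chi_i$ and $1+6\sum B_2(\{\alpha_i\})=\sum\chi_i/N_i$. Therefore
$$6\delta(f)=c+(1-c)\sum N_i\chi_i-\sum\frac{\chi_i}{N_i}-24p .$$
It remains to show that
$$24p=\sum(N_i-\nu_i)\chi_i+\sum_{i<j}\ell_{ij}\chi_{ij}.\tag{2.1}$$

**Step 2.** For $0<t<1$, the number of $\alpha_i\le t$ is the colength of the multiplier ideal of $f^t$ [Bu]. By local vanishing this colength is $\chi(\mathcal O_F(K))$, where $F=\sum\lfloor tN_i\rfloor E_i$ and $K=K_{W/X}$.

Put $q(G)=\frac16G^3-\frac1{12}G\cdot\operatorname{ch}_2(\Omega_W)$. Riemann–Roch gives $\chi(\mathcal O_F(K))=q(K/2)+q(F-K/2)$. The same formula with $F=K$ shows that $q(K/2)=0$, because $\mathcal O_W$ and $\mathcal O_W(K)$ have the same derived direct image. Hence $p=\int_0^1q(F-K/2)\,dt$.

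Let $\kappa=K+E+D$ and $\beta=\sum_{i\ge0}(\{tN_i\}-\frac12)E_i$, so that $F-K/2\equiv-\beta-\kappa/2$. The substitution $t\mapsto1-t$ reverses the sign of $\beta$ for almost all $t$. Moreover
$$\int_0^1\beta^2dt=\frac1{12}\sum_{i\ge0}E_i^2+\frac16\sum_{i<j}\ell_{ij}E_iE_j,\qquad \operatorname{ch}_2(\Omega_W)=\frac{\kappa^2}2-c_2^{\log}+\frac12\sum_{i\ge0}E_i^2,$$
where $c_2^{\log}=c_2(\Omega_W(\log(E+D)))$. After substitution the terms $\kappa^3$ and $\kappa E_i^2$ cancel, leaving
$$24p=-\kappa\cdot c_2^{\log}-\sum_{i<j}\ell_{ij}\,\kappa E_iE_j .$$
Finally $\kappa\equiv\sum_{i\ge1}(\nu_i-N_i)E_i$, $E_i\cdot c_2^{\log}=\chi_i$ and $\kappa E_iE_j=-\chi_{ij}$. This proves (2.1). ∎

### 2.2 The polar estimate

On a $\mathbb Q$-factorial model, suppose that $L\equiv-\sum_{i\ge1}b_iE_i$ with all $b_i>0$. Let $U=\sum_{i\ge1}U_iE_i$, and let $Q$ be any divisor. Eliminating the squares $E_i^2$ gives
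$$-U^2Q=\sum_{1\le i<j}b_ib_j\Big(\frac{U_i}{b_i}-\frac{U_j}{b_j}\Big)^2QE_iE_j+\sum_{i\ge1}\frac{U_i^2}{b_i}\,QLE_i.\tag{2.2}$$
If the model dominates $X_1$, then $-\mathcal H^2Q$ is the degree of the image of $Q$ on a line of the exceptional plane.

Put $\gamma_{ij}=N_iN_j|u_i-u_j|$. On $W$, apply (2.2) with $L=D$ and $U=\mathcal H$, first to $Q=\kappa+H$ and then to $Q=H$:
$$-\sum_{0\le i<j}\gamma_{ij}|u_i-u_j|\,\chi(E_{ij}^\circ\setminus H)=d-2,\qquad\sum_{0\le i<j}\gamma_{ij}|u_i-u_j|\,HE_iE_j=1.\tag{2.3}$$

*Proof of Proposition 1.3.* **Step 1: the slices.** For a space with a monodromy $\sigma$, put
$$\beta=\frac6{\pi^2}\sum_{k\ge1}\frac{\operatorname{Lef}(\sigma^k)}{k^2}.$$
This is additive, and a cyclic permutation of $m$ points has $\beta=1/m$. All eigenvalues below are roots of unity, so $|\beta|$ is at most the sum of the Betti numbers.

Fix a general $u\in(0,1/d)$ and let $\epsilon$ be small. Inside a Milnor tube, set
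$$O_u=\{z=\epsilon^u,\ |f|\ge\epsilon\},\qquad C_u=\{z=\epsilon^u,\ f=\epsilon\}.$$
Let $\sigma$ be the monodromy as $z$ turns once with $f$ fixed. A'Campo's construction for the pair $(f,z)$ [AC, Sab] cuts both spaces into invariant pieces over the strata of $E+D+H$.

- In $O_u$ there is an $h_i$-fold cyclic cover of $E_i^\circ\setminus H$ for each $i$ with $u_i>u$. The other pieces have $\beta=0$.
- In $C_u$ there is a cover of $E_{ij}^\circ\setminus H$ of degree $\gamma_{ij}$ whenever $u$ lies between $u_i$ and $u_j$. On each of its fibres $\sigma$ has $\gcd(N_i,N_j)$ orbits of equal length. The other pieces are annuli or lie over $H$.

**Step 2: the first sum.** By Step 1,
$$\sum\frac{\chi(E_i^\circ\setminus H)}{N_i}=\int_0^{1/d}\beta(O_u)\,du .$$
The part $\{|f|=\epsilon\}$ of $O_u$ fibres over a circle on which $\sigma$ acts trivially, so it has $\beta=0$. Up to homotopy, $O_u$ is obtained from this part by attaching one $2$-cell for each point of the polar curve $\{f_x=f_y=0\}$ in $O_u$.

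Let $m_q$ and $n_q$ be the orders of $z$ and $f$ on the branches of the polar curve. Then $|\beta(O_u)|\le\sum_{m_q/n_q>u}m_q$, and the integral is at most $\sum m_q^2/n_q$.

To bound this sum, pass to a resolution on which the Jacobian ideal is also principal, with orders $e_i$. Let $\Pi\equiv-\sum e_iE_i$ be its free part. There are $\Pi^2E_i$ polar branches transverse to $E_i$. Each has $m_q=h_i$ and $n_q=e_i+h_i$, by Teissier's transversality theorem [Te]. Formula (2.2) with $L=Q=\Pi$ and $U=\mathcal H$ now gives
$$\sum_q\frac{m_q^2}{n_q}\le\sum_i\frac{h_i^2}{e_i}\,\Pi^2E_i\le-\mathcal H^2\Pi=d-1 .$$

Next apply the same slicing to $f|_{z=0}$, with a second general linear form $y$. The slice is now a disc containing $d-1$ critical points, so the integral is at most $(d-1)/d$. The point of $E\cap H$ on the strict transform of $\{y=0\}$ contributes $1/d$. Hence $\sum\chi(E_i^\circ\cap H)/N_i\le1$, and the first inequality follows.

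**Step 3: the second sum.** Let $C'_u\subset C_u$ be the union of the pieces over the curves $E_{ij}^\circ\setminus H$ and the annuli joining them. Since $\ell_{ij}=\gcd(N_i,N_j)^2|u_i-u_j|/\gamma_{ij}$ for a non-level pair,
$$\sum_{\text{non-level}}\ell_{ij}\,\chi(E_{ij}^\circ\setminus H)=\int_0^{1/d}\beta(C'_u)\,du .$$
The Stein curve $C_u$ has no compact component, so every component of $C'_u$ has a boundary circle. These circles lie over the points of $E_i\cap E_j\cap H$, at most $\gamma_{ij}$ over each. By (2.3), $\int b_0(C_u')\,du\le1$ and $\int\chi(C'_u)\,du=2-d$.

Since $|\beta(C_u')|\le2b_0-\chi$, the displayed sum is at most $d$. The points on $H$ add at most $1$, by (2.3) and the inequality $\ell_{ij}\le\gamma_{ij}|u_i-u_j|$. ∎

## 3. The level term on a minimal model

### 3.1 Local models

Consider a $\mathbb Q$-factorial model on which $E$, $E+D$ or $E+H$ is a dlt boundary. At a point on three boundary components the pair is simple normal crossing. At a point $p$ on exactly two, it is
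$$(\mathbb C^3,\{x_1x_2=0\})\big/\tfrac1{s}(k_1,k_2,1).\tag{3.1}$$
Indeed, on the abelian cover where both components are Cartier their intersection is a smooth curve, so the cover is smooth. The group acts faithfully on this curve, so it is cyclic. We call $s=s_p$ the *order* of $p$. It contributes $1-1/s_p$ to the different of the curve.

Suppose that $(Y,E)$ is dlt and that $y$ lies on a single $E_j$. Let $r$ be the Cartier index of $E_j$ at $y$, and let $(\tilde Y,\tilde E)$ be the associated cyclic cover. This pair is plt. Both $\tilde E$ and $K_{\tilde Y}$ are Cartier, because $K_Y\sim(\nu_j-1)E_j$ locally. So $\tilde E$ is smooth or Du Val, with Milnor number $\mu_y\geq0$. Put
$$m(y)=\frac{1+\mu_y}{r}.$$
Let $G_y$ be the local orbifold group of $(E_j,\operatorname{Diff}(0))$. It has a quotient of order $r$, so
$$m(y)\ge 1/|G_y|.\tag{3.2}$$
Equality holds where $E_j$ and the support of the different are smooth.

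For $U=\sum U_jE_j$, define $\psi_U(y)=U_j\,m(y)$ at such points, and $\psi_U=0$ on double curves. If $U$ is Cartier with positive coefficients, $\psi_U(y)$ is the Euler characteristic of the Milnor fibre of a local equation of $U$. Nearby cycles commute with proper direct image. Hence, if $\phi:Y\to Z$ is a morphism of models and $U$ is an exceptional $\mathbb Q$-Cartier divisor on $Z$, then
$$\psi_U(x):=\int_{\phi^{-1}(x)}\psi_{\phi^*U}\,d\chi\quad\text{depends only on }U\text{ and }x.\tag{3.3}$$
We set
$$\mathcal C(Y)=\int_E\psi_A\,d\chi,\qquad\mathcal M(Y)=\mathcal C(Y)+A\cdot D\cdot(K+E+D).$$

### 3.2 The formula for $\Lambda$

From now on, $Y$ is the result of a $(K+E+D)$-MMP over $X_1$, started from a log resolution of $f$ and $\mathfrak m$. It is $\mathbb Q$-factorial, and $(Y,E+D)$ is dlt.

**Lemma 3.1.** *We have $\Lambda=\mathcal M(Y)+\sum_Bt_B$, the sum running over the level double curves of $Y$. For $B\subset E_1\cap E_2$,*
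$$t_B=-\ell_{12}\,\chi(B')-\sum_p\frac{s_p\,g_p^2}{N_1N_2}.$$
*Here $p$ runs over the singular points of $Y$ on $B$. The set $B'$ is $B$ with these points and the triple points of $E+D$ removed, and $g_p$ divides $\gcd(N_1,N_2)$. If $\nu_1/N_1=\nu_2/N_2$, then $t_B=\ell_{12}\,(K+E+D)\cdot B$.*

*Proof.* For $y\in E$, define $\Lambda_y$ like $\Lambda$, using only the parts of the strata over $y$. Let $\zeta$ generate $\mathfrak m\mathcal O_{Y,y}$. Replacing $f$ by $f\zeta^G$ leaves $\ell_{ij}$ unchanged for level pairs. For the other pairs $\ell_{ij}\to0$ as $G\to\infty$, because the gcd divides $N_ih_j-N_jh_i$. In the notation of Appendix A,
$$\Lambda_y=\lim_{G\to\infty}R_y(f\zeta^G)-c\,\chi(\text{Milnor fibre of $f$ at $y$}).$$
So $\Lambda_y$ can be computed on any local resolution. In particular $\Lambda=\int_E\Lambda_y\,d\chi$ does not depend on $W$.

If $y$ lies on a single component of $E+D$, all pairs over $y$ are level. Lemma A.1 then gives $\Lambda_y=\psi_A(y)$. At a point (3.1) of $E_j\cap D$ we have $m=1/s$, because $Y$ is smooth off $E$. By adjunction, $\int_D\psi_A\,d\chi=-A\cdot D\cdot(K+E+D)$. Hence the points on a single component contribute $\mathcal M(Y)$ in total.

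At a point (3.1) take a toric resolution. Over $y$, only the torus-fixed points on the strict transform of $\{x_3=0\}$ contribute. They correspond to the cones of a regular subdivision of the positive quadrant in the lattice $\Gamma=\mathbb Z^2+\mathbb Z\frac1s(k_1,k_2)$. The associated pairs are all level if the curve through $y$ is level, and all non-level otherwise.

Let $g_p$ generate $N(\Gamma)$, where $N=(N_1,N_2)$. Two adjacent rays $v,v'$ contribute $g_p^2/(N(v)N(v'))$. The quantity $\det(v,v')/(N(v)N(v'))$ is additive under subdivision, so these terms sum to $s\,g_p^2/(N_1N_2)$. Triple points contribute nothing. This proves the formula.

Invariance of the volume form gives $k_1\nu_1+k_2\nu_2+1\equiv0\pmod s$. So, for $\nu=(\nu_1,\nu_2)$, the group $\nu(\mathbb Z^2)$ has index $s$ in $\nu(\Gamma)$. If $\nu$ and $N$ are proportional, it follows that $g_p=\gcd(N_1,N_2)/s$. The last assertion now follows from adjunction. ∎

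## 4. Proof of the Main Theorem

### 4.1 The models along a scaling

Put
$$L=(1-c)D+7H,\qquad b_i=(1-c)N_i+7h_i,\qquad\theta_i=a_i/b_i,$$
$$P_\lambda=K+E+cD+\lambda L\ \equiv\ A+\lambda L\ \equiv\ -\sum b_i(\lambda-\theta_i)E_i .$$
When $7H$ is part of a boundary, we represent it by many general planes with small coefficients.

On $Y$ the divisor $H$ is Cartier and nef, and $K+E+D$ is nef over $X_1$. By the bound on the length of rays, $P_1=K+E+D+7H$ is nef, and $P_1$ is positive on every extremal ray on which $H$ is positive.

Run the $P_0$-MMP over $X$ with scaling of $L$. Each step $Y^+\dashrightarrow Y^-$ has a threshold $\lambda\in(0,1]$. It comes from the contraction $\phi$ of a ray $R$ with $P_\lambda R=0<LR$. On every model $(E+cD)$ is a dlt boundary, and the boundary of $P_\lambda$ is log canonical wherever $P_\lambda$ is nef. We record four facts.

**(a)** If $\lambda>0$ and $P_\lambda$ is nef, then $\theta_i<\lambda$ for all $i$. Otherwise the negativity lemma gives $P_\lambda\equiv0$, and $(X,c\operatorname{div}f)$ would stay log canonical after its boundary is enlarged by $\lambda L$. On the last model $A$ is nef, so $A=0$.

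**(b)** The centre of a step on $Y^-$, meaning the flipped locus or the image of the contracted divisor, lies in $\operatorname{Supp}L$. For the same reason it lies in $D\cup H$ for every general plane $H$. By log canonicity, $\operatorname{Supp}L$ contains no double curve. So no step creates a double curve, and $D\cdot B\geq0$ and $H\cdot B\ge0$ for every double curve $B$.

**(c)** For a double curve $B$ of $Y$, let $p_B(\lambda)=P_\lambda\cdot B$, computed on the model where $P_\lambda$ is nef. This is defined on an interval $[\lambda_B,1]$ during which $B$ persists as a double curve, and we extend it by zero. On that interval it is continuous, nonnegative and nondecreasing. It is also concave, since $L\cdot B$ does not decrease from $Y^+$ to $Y^-$.

**(d)** The steps with $\lambda=1$ have $HR=0$, so they take place over $X_1$. Let $Y'$ be the model reached after these steps.

For $B\subset E_1\cap E_2$ write
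$$w_B=p_B(1),\qquad e_B=b_1b_2(\theta_1-\theta_2)^2,\qquad k(\theta,\lambda)=\frac{2\theta(1-\theta)^2}{(\lambda-\theta)^3}.$$

### 4.2 The variation formula

**Proposition 4.1.** *On $Y'$ we have $A\cdot P_1^2=\sum_BI_B$, where*
$$I_B=b_1b_2(\theta_1-\theta_2)\int_0^1p_B(\lambda)\,\big(k(\theta_1,\lambda)-k(\theta_2,\lambda)\big)\,d\lambda\ \ge0 .$$
*If $e_B>0$, then*
$$I_B\ge e_Bw_B\Big(\frac1{\lambda_B}-1\Big)\qquad\text{and}\qquad I_B\ge\frac{(1-\lambda_B)\,e_B\,p_B(\lambda_B)}{(\lambda_B-\theta_1)(\lambda_B-\theta_2)}.\tag{4.1}$$

*Proof.* Let $v_j(\lambda)=P_\lambda^2E_j$, computed on the model where $P_\lambda$ is nef. At a threshold $P_\lambda$ is pulled back from the base of $\phi$. So $v_j$ is continuous, and it vanishes when $E_j$ is contracted. Between thresholds, $v_j'=2P_\lambda LE_j$.

Intersect the relation $P_\lambda\equiv(\lambda-\theta_j)L+\sum_ib_i(\theta_i-\theta_j)E_i$ with $P_\lambda E_j$. This gives
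$$\frac{d}{d\lambda}\,\frac{v_j}{(\lambda-\theta_j)^2}=\frac2{(\lambda-\theta_j)^3}\sum_{i\ne j}b_i(\theta_j-\theta_i)\,P_\lambda E_iE_j .$$
By (a), every $E_j$ with $a_j>0$ is contracted at some threshold greater than $\theta_j$. Integrate from that threshold to $1$, multiply by $\theta_jb_j(1-\theta_j)^2$, and sum over $j$. This yields the formula.

For $0\le\theta<\lambda\le1$ we compute
$$\partial_\theta k=\frac{2(1-\theta)\big(\lambda-\theta+3\theta(1-\lambda)\big)}{(\lambda-\theta)^4}\ \ge\ \frac{2(1-\theta)}{(\lambda-\theta)^3}\ \ge\ \frac2{\lambda^3}.$$
Concavity gives $p_B(\lambda)\ge w_B(\lambda-\lambda_B)/(1-\lambda_B)$, and the first bound in (4.1) follows by integration. For the second, use $p_B(\lambda)\ge p_B(\lambda_B)$ together with
$$\int_{\lambda_B}^1\frac{2(1-\theta)}{(\lambda-\theta)^3}\,d\lambda\ \ge\ \frac{1-\lambda_B}{(\lambda_B-\theta)^2},$$
and integrate over $\theta$ between $\theta_1$ and $\theta_2$. ∎

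### 4.3 Estimates at the thresholds

**Lemma 4.2.** *At each step $\mathcal C(Y^+)\ge\mathcal C(Y^-)$, unless a divisor $F$ is contracted onto a curve. In that case write $L^+=\phi^*L^--jF$, with $j>0$. Then $F$ contains exactly one horizontal double curve $B$. It is a section, the general fibre $\Phi$ satisfies $(K+E)\Phi=-1/r$ for an integer $r\ge1$, and*
$$\mathcal C(Y^+)-\mathcal C(Y^-)\ge-\frac{\lambda j}{r}\,(K+E)\cdot B.\tag{4.2}$$
*If $\lambda<1$, the right side is at least $-I_B$.*

*Proof.* Let $U=\sum b_i(\lambda-\theta_i)E_i$. By (a) it has positive coefficients, and it is pulled back from the base of $\phi$. At a divisorial step $A^+=\phi^*A^-+\lambda jF$, so (3.3) gives
$$\mathcal C(Y^+)-\mathcal C(Y^-)=\lambda j\int_F\psi_F\,d\chi.$$

**Step 1: a divisor contracted to a point $x$.** The last integral is $\psi_U(x)/U_F$, which is nonnegative.

**Step 2: a divisor contracted onto a curve $C$.** By (b), $C$ lies in exactly one component, say $E_1$. Since $D\Phi\geq0$ and $H\Phi\ge0$, we have $(K+E)\Phi<0$. Adjunction then shows that $E_1\Phi=1$ and that $\Phi$ has at most one orbifold point, of some order $r$.

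A vertical curve in $F\cap E_1$ would have positive self-intersection on $F$, so there is none. Hence $\phi$ is an isomorphism on $E_1$, and it carries $B=F\cap E_1$ to $C$.

Let $\rho$ be the generic orbifold order along $C$. Let $x\in C$ lie on no other component, and let $p\in B$ be the point over it. Then $|G_x|=\rho s_p$ by (3.1). So (3.2) and adjunction give
$$\int_C\psi_{E_1}\,d\chi\ge-\frac{(K+E)\cdot B}{\rho}.$$
Formula (3.3) gives $U_F\int_F\psi_F\,d\chi=U_1\int_C\psi_{E_1}\,d\chi$. At a general point of $C$ it gives $U_F/r=U_1/\rho$. This proves (4.2).

Suppose that $\lambda<1$. Then $P_1\Phi=(1-\lambda)L\Phi$ is a positive element of $\frac1r\mathbb Z$, so $1/r\le(1-\lambda)L\Phi$. Also $(K+E)B\le p_B(\lambda)$ by (b). The relations
$$U\Phi=0,\qquad L\Phi=-b_1-b_F\,F\Phi=-j\,F\Phi$$
give $jL\Phi=e_B/\big((\lambda-\theta_1)(\lambda-\theta_F)\big)$. Since $\lambda=\lambda_B$, the second bound in (4.1) proves the last assertion.

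**Step 3: a flip.** Since $UR=0$ and $LR>0$, some component, say $E_1$, has $E_1R<0$, and another, say $E_2$, has $E_2R>0$. The flipping curves lie in $E_1$ and the flipped curves lie in $E_2$. By (b), $E_2$ is the only component positive on $R$.

Let $Z$ be a connected flipping fibre, over a point $x$. By (3.3), its contribution to $\mathcal C(Y^+)-\mathcal C(Y^-)$ is
$$\psi_U(x)\Big(\frac{\theta_1}{\lambda-\theta_1}-\frac{\theta_2}{\lambda-\theta_2}\Big).$$
If a second component is negative on $R$, then $Z$ consists of double curves and $\psi_U(x)=0$. Otherwise $UR=0$ and $LR>0$ imply $\theta_1>\theta_2$, and it remains to see that $\psi_U(x)\ge0$.

In this case no component $\Sigma$ of $Z$ is a double curve, because its self-intersection on $E_1$ is negative. Each $\Sigma$ meets $E_2$. By connectedness on $E_1$, the tree $Z$ meets the double curves in a single point $p$. So $Z\setminus\{p\}$ is a disjoint union of affine lines.

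Since $P_0\Sigma<0$ and $\Sigma^2<0$, the different on $\Sigma$ of the remaining boundary of $E_1$ has degree less than $2$. Its coefficient at $p$ is at least $1$. Its coefficient is at least $\frac12$ at each point where $m$ differs from its generic value on $\Sigma$. So there is at most one such point, and $\int_{\Sigma\setminus p}m\,d\chi>0$. ∎

The next lemma is the reason for separating level curves from the others.

**Lemma 4.3.** *Let $B\subset E_1\cap E_2$ be a level double curve of $Y$ with $\theta_1\ne\theta_2$. Suppose that $B$ contains a singular point $p$ of $Y$. Then $p$ is the only such point, $B$ is rational and is contracted at $\lambda_B$, and $s_p\lambda_B\le1$.*

*Proof.* We have $p\notin D\cup H$. One of $a_1,a_2$ is positive, so by (a) the exceptional locus of some step contains $p$. Consider the first such step.

Let $\Sigma$ be a compact curve meeting no exceptional component other than $E_1$ and $E_2$. Since $B$ is level, $D\Sigma=H\Sigma/u_1$, and $c/u_1\ge cd\ge1$. If $\Sigma$ spans $R$, then $L\Sigma>0$, and therefore
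$$0<H\Sigma\le c\,D\Sigma<-(K+E)\Sigma.\tag{4.3}$$

**Step 1: this step contracts $B$.** Suppose that it does not. A contracted curve passes through $p$, and we may assume that it lies in $E_1$. Let $Z$ be the connected fibre of $\phi|_{E_1}$ through $p$.

By connectedness, $Z$ meets the double curves only at $p$. So (4.3) applies to its components. Thus $H$ meets $Z$, and $-(K+E+H)$ is $\phi$-ample. The non-klt locus of $(E_1,\operatorname{Diff}(E-E_1+H))$ meets $Z$ in a set that has $p$ as an isolated point and contains $H\cap Z$. This contradicts connectedness.

So $B$ is contracted at this step, and $\lambda=\lambda_B$. By (b), $(K+E)B<0$. Hence $B\cong\mathbb P^1$, and it has at most one triple point of $E$. The same argument shows that all singular points of $Y$ on $B$ survive untouched to $Y^+$.

**Step 2: $B$ has a triple point on $Y^+$.** Then $p$ is the only singular point on $B$, and $-(K+E)B=1/s_p$. The numbers $DB$ and $HB$ are nonnegative integers, not both zero. Hence
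$$\frac1{s_p}=c\,DB+\lambda\,LB\ge\lambda\,(DB+7HB)\ge\lambda .$$

**Step 3: $B$ has no triple point on $Y^+$.** Now (4.3) holds for $\Sigma=B$. Choose $q\in H\cap B$. Then $q\ne p$ and $HB\ge1/s_q$.

A singular point other than $p$ and $q$ would give $-(K+E)B\le1/s_q$, contradicting (4.3). Hence $-(K+E)B=1/s_p+1/s_q$. The point $q$ lies on $H$, so it is not an untouched singular point of $Y$. Thus $p$ is the only singular point of $Y$ on $B$.

We claim that $DB\ge1$. Otherwise $HB<1$ as well, and $D\cup H$ meets $B$ only at $q$. By (b), the earlier steps changed nothing near $B\setminus\{q\}$. On $Y$ we would then have $HB=0$ and $P_1B\le-2+(1-1/s_p)+1<0$, which is impossible. Therefore
$$\frac1{s_p}+\frac1{s_q}=(1-\lambda)\,c\,DB+\lambda\,DB+7\lambda\,HB\ \ge\ HB+\lambda\ \ge\ \frac1{s_q}+\lambda .\qquad∎$$

### 4.4 Proof of Proposition 1.4

**Step 1: the steps with $\lambda=1$.** At these steps $K+E+D$ is pulled back from the base of $\phi$, by (d). So $A\cdot D\cdot(K+E+D)$ is unchanged, unless a divisor is contracted onto a curve. In that case $D\Phi=1/r$, and this number is larger on $Y^+$ by
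$$\frac jr\,(K+E+D)B\ \ge\ \frac jr\,(K+E)B.$$
Lemma 4.2 now gives $\mathcal M(Y)\ge\mathcal M(Y')$.

**Step 2: removing the plane.** We work on $Y'$, where $H$ is base point free. Put $\langle U,V\rangle=-U\cdot V\cdot P_1$. Then
$$A\cdot P_1\cdot H=\langle A,\mathcal H\rangle,\qquad\langle\mathcal H,\mathcal H\rangle=-3+d+7=d+4 .$$

We claim that $D\Sigma\le2P_1\Sigma$ for each component $\Sigma$ of $E\cap H$. Let $n$ be the number of points of $\Sigma\cap D$; we may assume $n\geq1$. The boundary $E+D+H$ is log canonical. So each of these points has coefficient $1$ in the different on $\Sigma$, and $D\Sigma\le n$. There are two cases.

- If $H\Sigma>0$, adjunction gives $P_1\Sigma\ge n-2+6$.
- If $H\Sigma=0$, then $\Sigma$ meets another component of the connected curve $E\cap H$, at a point off $D$. So $P_1\Sigma$ is $n-1$ plus a sum of terms each at least $\frac12$. It is positive, because $L\Sigma>0$ and $P_\lambda$ is nef for some $\lambda<1$. Hence $P_1\Sigma\ge n/2$.

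The claim gives $A\cdot H\cdot D\le2\langle A,\mathcal H\rangle$. Using $A\cdot D\cdot P_1\ge0$ and $L\equiv P_1-A$, we obtain
$$
\begin{aligned}
A\cdot D\cdot(K+E+D)&\ge(1-c)\,A\cdot D\cdot P_1-7\,A\cdot H\cdot D\\
&\ge A\cdot P_1^2+\langle A,A\rangle-21\langle A,\mathcal H\rangle .
\end{aligned}
$$

**Step 3: completing the square.** For $Q=P_1$, formula (2.2) writes $\langle\ ,\ \rangle$ as a sum of squares with nonnegative weights. The term of a level curve $B$ vanishes on $\mathcal H$, and its value on $A$ is $e_Bw_B$. Apply $x^2-21xy\ge-\frac{441}4y^2$ to all the other terms:
$$\langle A,A\rangle-21\langle A,\mathcal H\rangle\ge\sum_{B\subset Y'\text{ level}}e_Bw_B-\frac{441}4(d+4).$$

On the last model $\mathcal C=0$. So Lemma 4.2 bounds $\mathcal C(Y')$ below by $-\sum I_B$, the sum running over the sections of the divisors contracted onto curves. The curves of Lemma 4.3 are not among these sections, and their $\lambda_B$ is at most $\frac12$. For them, (4.1) gives
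$$I_B+e_Bw_B\ge e_Bw_B/\lambda_B\ge s_p\,e_Bw_B.$$

Combining these bounds with Lemma 3.1 and Proposition 4.1, we find
$$\Lambda\ge\sum_{B\subset Y\text{ level}}(t_B+J_B)-\frac{441}4(d+4).$$
Here $J_B=s_pe_Bw_B$ for the curves of Lemma 4.3, $J_B=e_Bw_B$ for the other level curves that survive on $Y'$, and $J_B=0$ for the rest.

**Step 4: each $t_B+J_B$ is nonnegative.** Let $B\subset E_1\cap E_2$ be level. Then $b_1/N_1=b_2/N_2$, so
$$e_B=\frac{(\nu_1N_2-\nu_2N_1)^2}{N_1N_2}.$$
Thus $e_B\ge\ell_{12}$ whenever $\theta_1\ne\theta_2$. We distinguish four cases.

*(i) $\theta_1=\theta_2$.* We first show that $HB=0$. Otherwise two adjacent exceptional curves over the plane $\{z=0\}$ would have the same ratio $(\nu_i-h_i)/h_i$ of log discrepancy to multiplicity. This never happens in a sequence of point blow-ups: blowing up a free point raises the ratio by $1/h_i$, and blowing up a crossing produces the mediant. So Lemma 3.1 gives $t_B=\ell_{12}\,P_1B\ge0$.

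*(ii) $HB=0$, and $Y$ is smooth along $B$.* Again $t_B=\ell_{12}\,P_1B\ge0$.

*(iii) $\theta_1\ne\theta_2$, $HB=0$, and $B$ contains a singular point of order $s$.* Let $n$ be the number of triple points of $E+D$ on $B$. By Lemma 4.3, $-\chi(B')=n-1$ and $w_B=n-1-1/s$. Since $w_B\geq0$, we have $n\ge2$. Therefore
$$t_B+J_B\ge\ell_{12}\big(n-1-s+s(n-1)-1\big)=\ell_{12}(n-2)(s+1)\ge0 .$$

*(iv) $\theta_1\ne\theta_2$ and $HB>0$.* By (d), $B$ is not contracted at $\lambda=1$. Nor is it the section in such a step, since the fibre would have $H\Phi=0<D\Phi$, which is impossible for level $B$. So $B$ survives on $Y'$, and $w_B\ge-2+7=5$. Let $s$ be the order of the singular point on $B$, or $s=1$ if there is none. Then $t_B\ge-(2+s)\ell_{12}$ and $J_B\ge5s\,\ell_{12}$.

This proves Proposition 1.4. ∎

*Proof of the Main Theorem.* Propositions 1.2, 1.3 and 1.4 give
$$6\delta(f)\ge-\tfrac{441}4(d+4)-(2d+1)\ge-114(d+4).\qquad∎$$

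## Appendix A. A local invariant

Let $y$ be a point of $E$ on a model $Y$, and let $g$ be a function near $y$ with zero set $E\cup D$. On a log resolution $\rho$, put
$$R_y(g)=\sum\nu_i\,\chi(E_i^\circ\cap\rho^{-1}y)-\sum_{i<j}\ell_{ij}\,\chi(E_{ij}^\circ\cap\rho^{-1}y),$$
where the $\ell_{ij}$ are formed from the orders $N_i$ of $g$.

**Lemma A.1.** *$R_y(g)$ does not depend on $\rho$. Suppose that $(Y,E)$ is dlt, that $y$ lies on a single $E_j$, and that $y\notin D$. Then $R_y(g)=\nu_j\,m(y)$.*

*Proof.* Consider the motivic integral of $|dx/dg|$ over the analytic Milnor fibre of $g$ at $y$, after a base change of degree $n$. It does not depend on the model. Up to a normalizing power of $\mathbb L$, it equals [NS, Ni]
$$V_n=\sum_I(\mathbb L-1)^{|I|-1}\,[\tilde E_I^\circ\cap\rho^{-1}y]\sum_{\substack{k_i\ge1\\ \sum k_iN_i=n}}\mathbb L^{-\sum k_i\nu_i},$$
where $\tilde E_I^\circ\to E_I^\circ$ is a covering of degree $\gcd_{i\in I}N_i$.

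Apply the Hodge–Deligne polynomial with one variable set to $1$, so that $\mathbb L$ becomes the other variable. Then differentiate at $\mathbb L=1$, taking $n$ sufficiently divisible. A single divisor contributes $-n\nu_i\,\chi(E_i^\circ\cap\rho^{-1}y)+O(1)$. For a pair, the equation $k_iN_i+k_jN_j=n$ has $n\gcd(N_i,N_j)/(N_iN_j)+O(1)$ solutions. Triples contribute nothing. The derivative is therefore $-nR_y(g)+O(1)$, which proves independence.

Now assume the additional hypotheses. After base change and normalization, the family becomes a disjoint union of smoothings of the Du Val or smooth germ $\tilde E$ of §3.1. After a further base change it has a simultaneous resolution [Bri]. On this smooth model $dx/dg$ generates the relative canonical sheaf, up to a power of the parameter. Hence $V_n=[T]\,\mathbb L^{-n\nu_j/N_j}$, where $T$ is the fibre over $y$. Since $\chi(T)=N_j\,m(y)$, the formula follows. ∎

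## References

- **[AC]** N. A'Campo, La fonction zêta d'une monodromie, *Comment. Math. Helv.* 50 (1975).
- **[BKL1]** E. Becerra, L. Katzarkov, E. Lupercio, A counterexample to Hertling's variance conjecture, arXiv:2612.09166.
- **[BKL2]** E. Becerra, L. Katzarkov, E. Lupercio, The geometry of spectral variance, arXiv:2612.15244.
- **[Br]** T. Brélivet, The Hertling conjecture in dimension 2, arXiv:math/0405489.
- **[BH]** T. Brélivet, C. Hertling, Bernoulli moments of spectral numbers and Hodge numbers, arXiv:math/0405501.
- **[Bri]** E. Brieskorn, Die Auflösung der rationalen Singularitäten holomorpher Abbildungen, *Math. Ann.* 178 (1968).
- **[Bu]** N. Budur, On Hodge spectrum and multiplier ideals, *Math. Ann.* 327 (2003).
- **[EF]** D. Eriksson, G. Freixas i Montplet, Spectrum of singularities, analytic torsion and Calabi–Yau degenerations, arXiv:2609.12849.
- **[Fu]** O. Fujino, Fundamental theorems for the log minimal model program, *Publ. RIMS* 47 (2011).
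- **[He]** C. Hertling, Frobenius manifolds and variance of the spectral numbers, in *New Developments in Singularity Theory*, Kluwer, 2001.
- **[K+]** J. Kollár et al., *Flips and Abundance for Algebraic Threefolds*, Astérisque 211 (1992).
- **[KM]** J. Kollár, S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge University Press, 1998.
- **[LW]** A. Libgober, J. Wood, Uniqueness of the complex structure on Kähler manifolds of certain homotopy types, *J. Differential Geom.* 32 (1990).
- **[Ni]** J. Nicaise, A trace formula for rigid varieties, and motivic Weil generating series for formal schemes, *Math. Ann.* 343 (2009).
- **[NS]** J. Nicaise, J. Sebag, Motivic Serre invariants, ramification, and the analytic Milnor fiber, *Invent. Math.* 168 (2007).
- **[NX]** J. Nicaise, C. Xu, Poles of maximal order of motivic zeta functions, *Duke Math. J.* 165 (2016).
- **[Sab]** C. Sabbah, Modules d'Alexander et $\mathcal D$-modules, *Duke Math. J.* 60 (1990).
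- **[Sa]** M. Saito, Exponents of an irreducible plane curve singularity, arXiv:math/0009133.
- **[TY]** X. Tang, J. Yan, The genus-one B-model Calabi–Yau/Landau–Ginzburg correspondence, arXiv:2610.33984.
- **[Te]** B. Teissier, Variétés polaires I, *Invent. Math.* 40 (1977).
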